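\documentclass[11pt]{amsart}

\usepackage{mathtools,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ol}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Candle}{Candle}
\DeclareMathOperator{\LCD}{LCD}

\begin{document}

\title[Isoperimetry under the candle condition]{Failure of the Euclidean isoperimetric inequality\\ under the candle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
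We construct complete Riemannian metrics on $\R^n$, $n\geq 72$, which violate the Euclidean isoperimetric inequality although their exponential maps never decrease volume. So the Cartan-Hadamard conjecture does not extend to $\Candle(0)$ manifolds, which answers a question of Kloeckner and Kuperberg for that class. The perimeter may fall short by a factor independent of $n$. There are also examples which are arbitrarily close to a Euclidean ball, and we show that no such example satisfies the stronger condition $\LCD(0)$.
\end{abstract}

\subjclass[2020]{Primary 53C20, 49Q20; Secondary 53C21, 53C25}
\keywords{Cartan-Hadamard conjecture, G\"unther's inequality, candle condition, Ricci-flat metric, logarithmic Sobolev inequality.}

\maketitle

\section{Introduction}

A Riemannian $n$-manifold $M$ satisfies the \emph{candle condition}, or is $\Candle(0)$, if along every unit speed geodesic $\gamma(t)=\exp_p(tv)$ the Jacobian
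$$
\theta(t)\coloneqq \det d(\exp_p)_{tv}
$$
is at least $1$. If $\theta$ is always nondecreasing, then $M$ is said to be $\LCD(0)$ \cite{KK15}. By G\"unther's inequality \cite{gunther}, manifolds with sectional curvature $K\leq 0$ have both properties. When $M$ is complete and simply connected with $K\leq 0$, the \emph{Cartan-Hadamard conjecture} asserts that smooth compact domains $\Omega\subset M$ satisfy
\begin{equation}\label{eq:CH}
\I(\Omega)\coloneqq\frac{|\partial\Omega|^n}{|\Omega|^{n-1}}\geq \I(B^n_\delta).
\end{equation}
Here $B^n_g$ stands for the closed unit ball $B^n\subset\R^n$ with a metric $g$, and $\delta$ is the Euclidean metric. Croke's proof of \eqref{eq:CH} in dimension $4$ \cite{croke} needs only the candle condition. This led Kloeckner and Kuperberg \cite[Sec.~3.2]{KK15} to ask whether the conjecture holds for $\Candle(0)$ or $\LCD(0)$ manifolds. We show that for $\Candle(0)$ manifolds the answer is no, even locally.

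\begin{thm}\label{thm:main}
Suppose that $n\geq 72$, or that $n\geq 52$ is even. Then there exist complete $\Candle(0)$ metrics $g$ on $\R^n$, with negative Ricci curvature, such that $\I(B^n_g)<\I(B^n_\delta)$. Furthermore, $g$ may be chosen arbitrarily $\C^\infty$-close to $\delta$ on any given compact set.
\end{thm}

The failure does not fade as the dimension grows. In the next result the perimeter of $\Omega$ is at most $e^{-c}$ times that of a Euclidean ball of the same volume.

\begin{thm}\label{thm:exp}
There exists $c>0$ such that, for every $n\geq 72$, some complete $\Candle(0)$ metric on $\R^n$ admits a smooth compact domain $\Omega$ with $\I(\Omega)\leq e^{-cn}\I(B^n_\delta)$.
\end{thm}

On the other hand, monotonicity of $\theta$ rules out examples near the Euclidean ball.

\begin{thm}\label{thm:LCD}
For every $n\geq 2$ there is a $\C^2$-neighborhood of $\delta$ in which all smooth $\LCD(0)$ metrics $g$ on $B^n$ satisfy $\I(B^n_g)\geq\I(B^n_\delta)$.
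\end{thm}

To prove Theorem \ref{thm:main} we magnify a ball of radius $\epsilon$ in a Ricci-flat manifold whose curvature has the same size in all directions; assume for now that $n$ is even. After a normalization, this curvature lowers $\ln\theta$ by about $\epsilon^4L^4$ on geodesics of length $L$, and lowers $\ln\I$ by about $5\epsilon^4$ when $n$ is large. Then we restore the candle condition by a conformal change of order $\epsilon^4$, modeled on a smoothed cone. An inequality for plane triangles shows that this may be done while raising $\ln\I$ by only about $4.55\,\epsilon^4$. Theorem \ref{thm:exp} is obtained from high Cartesian powers of one such example.

For $K\leq 0$, inequality \eqref{eq:CH} is due to Weil \cite{weil}, Kleiner \cite{kleiner}, and Croke \cite{croke} in dimensions $2$, $3$, and $4$ respectively. Recent preprints establish it for $n\leq 9$ \cite{CGW}, and for all $n$ \cite{openai,ADNR}. Under the candle condition it is known for $n=2$ and $4$ \cite{croke,KK19}, while Croke's method gives a nonsharp constant in other dimensions. Kloeckner and Kuperberg \cite{KK19} also found negatively curved $3$-balls which violate \eqref{eq:CH}, but these contain closed geodesics, and so do not lie in any complete simply connected $\Candle(0)$ $3$-manifold. The effect of the Weyl tensor on the volume of small balls, which drives our examples, is classical \cite{gray}. Theorem \ref{thm:LCD} extends the local inequality of Ghomi and Stavroulakis \cite{GS}, who assumed $K\leq 0$, and its proof uses their technique for removing the Jacobian from the isoperimetric ratio.

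\begin{note}
Our examples have no conjugate points, so any two of their points are joined by exactly one geodesic. Consequently no argument which uses only uniqueness of geodesics and the bound $\theta\geq 1$, as Croke's does, can yield \eqref{eq:CH} in high dimensions. By Theorem \ref{thm:exp} it cannot yield an asymptotically sharp lower bound for the perimeter either.
\end{note}

\begin{note}
We do not determine the least dimension in which \eqref{eq:CH} fails for $\Candle(0)$ manifolds; in particular the case $n=3$ is left open. Nor do we settle the question for $\LCD(0)$ manifolds beyond Theorem \ref{thm:LCD}.
\end{note}

\section{Preliminaries}

Here we collect the facts about Jacobi fields, Ricci-flat metrics, and Euclidean line segments which go into the construction. For a unit tangent vector $v$, let $R_v\coloneqq R(\cdot,v)v$ be the Jacobi operator on $v^\perp$. The norm $|\cdot|$ of a matrix is the Hilbert-Schmidt norm. The origin of $\R^n$ is denoted by $o$, and $r(x)\coloneqq|x|$.

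Let $R(t)$, $0\leq t\leq L$, be a piecewise continuous family of symmetric matrices of size $n-1$. Let $J$ be the solution of $J''+RJ=0$ with $J(0)=0$, $J'(0)=\Id$, and set
$$
\theta_R\coloneqq\det J(L)/L^{n-1}.
$$
We say $R$ is \emph{disconjugate} if $J$ is invertible on $(0,L]$. When $R(t)$ represents $R_{\gamma'(t)}$ in a parallel frame along a geodesic $\gamma$, we have $\theta_R=\theta(L)$. This number does not change if $\gamma$ is reversed, since the Wronskian of two Jacobi fields is constant; see \cite[Lem.~5]{yau}.

\begin{lem}\label{lem:jacobi}
Let $R$ and $\tilde R$ be two families as above.
\begin{enumerate}
\item[(i)] If $R\leq\tilde R$ and $\tilde R$ is disconjugate, then $\theta_R\geq\theta_{\tilde R}$.
\item[(ii)] If $|R|\leq\Lambda$, where $0<\Lambda L^2\leq 1$, then $R$ is disconjugate and
$$
\ln\theta_R\geq-\int_0^L\frac{t(L-t)}{L}\tr R\,dt-\frac{\Lambda^2L^4}{180}\big(1+\Lambda L^2\big)^2.
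$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the standard Riccati comparison \cite{EH}. Indeed the index form of $R$ dominates that of $\tilde R$. So $R$ is disconjugate and $J'J^{-1}\geq\tilde J'\tilde J^{-1}$ by the index lemma. It remains to take traces and integrate.

For (ii), set $S\coloneqq J'J^{-1}-\Id/t$ up to the first positive zero of $\det J$, if any. Then $S$ is symmetric, $S=O(t)$, and the Riccati equation gives
\begin{equation}\label{eq:S}
S(t)=-\frac1{t^2}\int_0^t s^2\big(R+S^2\big)\,ds.
\end{equation}
So $|S|\leq\Lambda t$ for small $t$. For as long as this bound holds, \eqref{eq:S} improves it to
$$
|S|\leq\frac{\Lambda t}{3}+\frac{\Lambda^2t^3}{5}\leq\frac{\Lambda t}{3}\big(1+\Lambda L^2\big)\leq\frac23\Lambda t.
$$
Thus the improved bound persists. Since $\tr S$ is the derivative of $\ln(\det J/t^{n-1})$, it follows that $R$ is disconjugate. Integrating the trace of \eqref{eq:S} yields
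\begin{equation}\label{eq:theta}
\ln\theta_R=-\int_0^L\frac{t(L-t)}{L}\big(\tr R+|S|^2\big)\,dt.
\end{equation}
Now (ii) follows, because $\int_0^Lt^3(L-t)\,dt=L^5/20$.
\end{proof}

Let $n\geq 4$, let $m$ be the largest even integer $\leq n$, and let $x\mapsto\hat x$ be the orthogonal projection of $\R^n$ onto $\R^m$. We need a theorem of Gasqui \cite{gasqui}, see also \cite[Chap.~5]{besse}: every algebraic curvature tensor on Euclidean space $\R^n$ with vanishing Ricci contraction is the curvature at $o$ of an analytic Ricci-flat metric which is defined near $o$ and equals $\delta$ at $o$.

\begin{lem}\label{lem:flat}
There exists a smooth Ricci-flat metric $h^0$ near $o\in\R^n$, given in normal coordinates, whose curvature $W$ at $o$ satisfies $|W_v|^2=180|\hat v|^4$ for all unit vectors $v$. Furthermore,
$$
\ln\sqrt{\det h^0_x}=-|\hat x|^4+O(|x|^5).
$$
\end{lem}

\begin{proof}
In the complex projective space of real dimension $m$, every Jacobi operator has the eigenvalue $4$ once, and the eigenvalue $1$ with multiplicity $m-2$. Subtract from its curvature tensor that of constant curvature $(m+2)/(m-1)$. The result is a curvature tensor on $\R^m$ whose Jacobi operators are traceless and all have the same nonzero norm. Let $W$ be the appropriate multiple of its pullback by $x\mapsto\hat x$. Gasqui's theorem now provides $h^0$. Along the geodesic $t\mapsto tv$ we have $\tr R=0$, and $S=-tW_v/3+O(t^2)$ by \eqref{eq:S}. So \eqref{eq:theta} gives the expansion.
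\end{proof}

Next we turn to the conformal factor, beginning with the inequality for triangles mentioned above. Set $\Phi(\alpha)\coloneqq 1-\alpha\cot\alpha$ for $0<\alpha<\pi$.

\begin{lem}\label{lem:triangle}
Consider a triangle with base $\ell$, opposite angle $\alpha$, and height at least $1/\sqrt{19}$ over the base. If the other two sides have length at most $1$, then $\Phi(\alpha)\geq\frac{93}{400}\ell^4$.
\end{lem}

\begin{proof}
Let $\beta$ be the smaller base angle. Then $\beta\leq(\pi-\alpha)/2$ and $\sin\beta\geq1/\sqrt{19}$. By the law of sines, $\ell\leq\sin\alpha/\sin(\alpha+\beta)$.

First suppose that $\alpha+\beta\leq\pi/2$. Then $\sin(\alpha+\beta)\geq x+y$, where $x\coloneqq\sqrt{18/19}\,\sin\alpha$ and $y\coloneqq\cos\alpha/\sqrt{19}$. Furthermore,
$$
(x+y)^4\geq x^4+14x^2y^2\geq\tfrac{252}{361}\sin^2\alpha.
$$
The Taylor series of $\Phi$ has nonnegative coefficients and begins with $\alpha^2/3$. Hence $\Phi(\alpha)\geq\frac13\sin^2\alpha\geq\frac{84}{361}\ell^4\geq\frac{93}{400}\ell^4$.

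Now suppose that $\alpha+\beta\geq\pi/2$. Then $\sin(\alpha+\beta)\geq\cos(\alpha/2)$, and so $\ell^4\leq4(1-\cos\alpha)^2$. Thus it suffices to check that
$$
\Phi(\alpha)\geq0.93\,(1-\cos\alpha)^2.
$$
On $[0,\pi/2]$ the derivative of $\sin\alpha\,(2-\cos\alpha)$ is $1+2\cos\alpha\,(1-\cos\alpha)\geq1$. So there $\alpha\leq\sin\alpha\,(2-\cos\alpha)$, which gives $\Phi(\alpha)\geq(1-\cos\alpha)^2$. For $\alpha\geq\pi/2$, set $s\coloneqq-\cos\alpha$. Then $\alpha\geq\pi/2+s$ and $1/\sin\alpha\geq1+s^2/2$. Thus $\Phi(\alpha)\geq1+1.57s+s^2+0.78s^3$, and
$$
\Phi(\alpha)-0.93(1+s)^2\geq0.07-0.29s+0.78s^3.
$$
On $s\geq0$ this cubic attains its minimum at $s_0=\sqrt{29/234}<0.36$, where it equals $0.07-\frac23(0.29)s_0>0$.
\end{proof}

A \emph{segment} $\sigma$ in $\R^n$ is determined by its midpoint $p$, unit direction $v$, and length $L\geq0$. For a continuous function $f(x,v)$ of position and direction, define the weighted mean
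$$
\langle f\rangle_\sigma\coloneqq6\int_0^1s(1-s)\,f\big(p+(s-\tfrac12)Lv,\,v\big)\,ds.
$$
This is continuous in $(p,v,L)$, including at $L=0$. If $L>0$ and $\sigma$ is parametrized by arclength, then
\begin{equation}\label{eq:mean}
\int_0^L\frac{t(L-t)}{L}f\big(\sigma(t),v\big)\,dt=\frac{L^2}{6}\langle f\rangle_\sigma.
\end{equation}
Let $D^2$ and $\Delta$ be the Euclidean Hessian and Laplacian, and set
$$
\phi(r)\coloneqq\frac{12}{5}\ln\big(1+18r^2\big),\qquad\quad
\rho(x,v)\coloneqq D^2\phi_x(v,v)+\frac{\phi'(r)}{r}.
$$
Note that $\phi'/r=\frac{24}{5}(r^2+\frac1{18})^{-1}$. So $r\phi'$ is increasing, and
\begin{equation}\label{eq:five}
\phi'(1)=\frac{432}{95}<5.
\end{equation}
Furthermore, since $\Delta\phi=(r\phi')'/r+(n-2)\phi'/r$,
\begin{equation}\label{eq:rho}
\Delta\phi+(n-2)D^2\phi(v,v)\geq(n-2)\rho.
\end{equation}

\begin{lem}\label{lem:ball}
The function $\rho$ is positive, and $\langle\rho\rangle_\sigma>6L^2$ for every segment $\sigma\subset B^n$.
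\end{lem}

\begin{proof}
Consider the point $z\coloneqq(o,1/\sqrt{18})\in\R^{n+1}$, and a line in $\R^n$ at distance $d$ from $z$. Let $\tau$ be the arclength on this line, measured from the point nearest to $z$. Then $r^2+\frac1{18}=\tau^2+d^2$, and so along the line
$$
\rho=\frac{24}{5}\left(\frac{d^2-\tau^2}{(\tau^2+d^2)^2}+\frac{1}{\tau^2+d^2}\right)=\frac{24}{5}\cdot\frac{2d^2}{(\tau^2+d^2)^2}>0.
$$
So we may assume that $L>0$. Let $\alpha$ be the angle which $\sigma$ subtends at $z$. Substitute $\tau=d\tan(\omega_0+\omega)$ in \eqref{eq:mean}, where $\omega=0$ corresponds to the initial point of $\sigma$. This gives
$$
\frac{L^2}{6}\langle\rho\rangle_\sigma=\frac{24}{5}\cdot\frac{2}{\sin\alpha}\int_0^\alpha\sin\omega\,\sin(\alpha-\omega)\,d\omega=\frac{24}{5}\,\Phi(\alpha).
$$
After scaling by $\sqrt{18/19}$, the triangle with base $\sigma$ and vertex $z$ satisfies the hypotheses of Lemma \ref{lem:triangle}. Thus
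$$
\frac{L^2}{6}\langle\rho\rangle_\sigma\geq\frac{24}{5}\cdot\frac{93}{400}\cdot\frac{324}{361}\,L^4=\frac{90396}{90250}\,L^4>L^4,
$$
as claimed.
\end{proof}

The last inequality extends to all segments once we add a term which vanishes near $B^n$.

\begin{lem}\label{lem:global}
There are constants $A\geq1$ and $c_0>0$, independent of $n$, such that the function $q(r)\coloneqq A\max\{r^2-1-1/A,\,0\}$ satisfies
$$
\langle\rho+q\rangle_\sigma\geq6L^2+c_0
$$
for every segment $\sigma\subset\R^n$.
\end{lem}

\begin{proof}
Every line lies in a plane through $o$, so we may assume that $n=2$. We have $\langle r^2\rangle_\sigma=|p|^2+L^2/20$. If this quantity is at least $4$, and $A\geq480$, then
$$
\langle q\rangle_\sigma\geq\frac A2\langle r^2\rangle_\sigma\geq\frac A4\Big(4+\frac{L^2}{20}\Big)\geq1+6L^2.
$$
The segments with $\langle r^2\rangle_\sigma\leq4$ form a compact set. Each of them satisfies $\langle\rho+q\rangle_\sigma>6L^2$ for large $A$. Indeed, either $\sigma\subset B^n$ and Lemma \ref{lem:ball} applies, or else $\langle q\rangle_\sigma\to\infty$ as $A\to\infty$. Since this condition is open in $\sigma$, and $q$ is nondecreasing in $A$, compactness yields $A$ and $c_0$.
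\end{proof}

\section{Proofs of the Main Results}

Fix a smooth nondecreasing function $k(r)\geq q(r)$, independent of $n$, which vanishes for $r\leq1$ and equals $e^r$ for large $r$. Set
$$
\chi(r)\coloneqq\int_0^rs\,k(s)\,ds,\qquad\quad\psi\coloneqq\phi+\chi.
$$
Let $\zeta\colon\R\to[0,1]$ be a smooth function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $n\geq4$ and small $\epsilon>0$, define on $\R^n$
\begin{equation}\label{eq:g}
h_x\coloneqq\delta+\zeta(\sqrt\epsilon\,r)\big(h^0_{\epsilon x}-\delta\big),\qquad
u\coloneqq\frac{\epsilon^4}{n-2}\,\psi,\qquad
g\coloneqq e^{2u}h,
\end{equation}
where $h^0$ is given by Lemma \ref{lem:flat}. As $\epsilon\to0$, $g$ converges to $\delta$ smoothly on compact sets. Theorems \ref{thm:main} and \ref{thm:exp} both rest on the following fact.

\begin{thm}\label{thm:candle}
If $\epsilon$ is sufficiently small, then $g$ is complete, is $\Candle(0)$, and has negative Ricci curvature.
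\end{thm}

\begin{proof}
Below $C$ and $c$ denote positive constants independent of $\epsilon$. Set $T\coloneqq3\ln(1/\epsilon)$ and $B_s\coloneqq\{r\leq s\}$. We write $\tilde O(\epsilon^j)$ for any quantity bounded by $C\epsilon^jT^C$.

First we estimate the curvature. Since $h^0_x=\delta+O(|x|^2)$, the derivatives of $h-\delta$ of order $j\leq2$ are bounded by $C\epsilon^2r^{2-j}$, and they vanish for $r\geq2/\sqrt\epsilon$. Thus $h=\delta+O(\epsilon)$, and $g\geq h$ is complete. Furthermore, with $\nabla^2$ the Hessian of $h$,
$$
|R^h_v|\leq C\epsilon^2,\qquad\quad\nabla^2(r^2/2)=h+O(\epsilon)
$$
on all of $\R^n$. In particular $\nabla^2\phi$ is bounded, and
$$
\nabla^2\chi=k\,\nabla^2(r^2/2)+rk'\,dr\otimes dr\geq\frac k2\,h.
$$
By the Gauss lemma for $h^0$, the matrix $h_x$ fixes the vector $x$. So $\partial_r$ is the gradient of $r$ with respect to $h$, and $|dr|_g\leq|dr|_h=1$.

For $h$-orthonormal vectors $v$, $w$, the sectional curvatures of $g$ and $h$ are related by
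$$
e^{2u}K_g=K_h-\nabla^2u(v,v)-\nabla^2u(w,w)+du(v)^2+du(w)^2-|du|_h^2.
$$
The last three terms have nonpositive sum. Thus the Jacobi operator of $g$ in the direction of $v$ satisfies
\begin{equation}\label{eq:curv}
R^g\leq e^{-2u}\Big(R^h_v-\frac{\epsilon^4}{n-2}\big(P_v+k\Id\big)\Big),
\end{equation}
where $P_v\coloneqq\nabla^2\phi|_{v^\perp}+\nabla^2\phi(v,v)\Id$. We have $k\geq\epsilon^{-3}$ for $r\geq T$, while $u$ and $du$ are $\tilde O(\epsilon)$ on $B_{T+1}$. So \eqref{eq:curv} yields
\begin{equation}\label{eq:K}
K_g\leq C\epsilon^2\;\text{ on }\R^n,\qquad
K_g<0\;\text{ for }r\geq T,\qquad
K_g\leq-c\epsilon\;\text{ for }T\leq r\leq T+1.
\end{equation}

Now let $\gamma\colon[0,L]\to\R^n$ be a unit speed geodesic of $g$. We have to show that $\theta(L)\geq1$. If $\gamma$ misses $B_T$, this is immediate from \eqref{eq:K} and Lemma \ref{lem:jacobi}(i). Two cases remain.

\emph{Case 1: $\gamma$ lies in $B_{T+1}$.} On this ball $g-\delta$ and its first derivatives are $\tilde O(\epsilon)$. So on any interval of length at most $3T$, $\gamma$ is within $\tilde O(\epsilon)$ of a Euclidean unit speed segment in the $\C^1$-norm. Since $B_{T+1}$ has diameter $2T+2$, it follows that $L<3T$. Let $\sigma$ be the segment of length $L$ which approximates $\gamma$.

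Let $\tilde R(t)$ be the right hand side of \eqref{eq:curv} along $\gamma$, with $k$ replaced by $q\leq k$. Then $R^g\leq\tilde R$. On $B_{T+1}$ we have $h_x=h^0_{\epsilon x}$. So there $\tr R^h_v=0$, and by Lemma \ref{lem:flat}
$$
|\tilde R|\leq\sqrt{180}\,\epsilon^2+\tilde O(\epsilon^3).
$$
Furthermore, $\tr P_v$ at $\gamma(t)$ differs by $\tilde O(\epsilon)$ from the left hand side of \eqref{eq:rho} at $(\sigma(t),\sigma'(t))$. Hence
\begin{equation}\label{eq:trace}
-\tr\tilde R(t)\geq\epsilon^4(\rho+q)\big(\sigma(t),\sigma'(t)\big)-\tilde O(\epsilon^5).
\end{equation}
Now apply Lemma \ref{lem:jacobi}(ii) to $\tilde R$, and then Lemma \ref{lem:jacobi}(i). By \eqref{eq:mean}, the bound $L<3T$, and Lemma \ref{lem:global},
$$
\ln\theta(L)\geq\ln\theta_{\tilde R}\geq\frac{\epsilon^4L^2}{6}\Big(\langle\rho+q\rangle_\sigma-6L^2-\tilde O(\epsilon)\Big)\geq\frac{\epsilon^4L^2}{6}\big(c_0-\tilde O(\epsilon)\big)\geq0.
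$$
Taking $L=0$ in Lemma \ref{lem:global} shows that $\rho+q\geq c_0$. So \eqref{eq:trace} and \eqref{eq:K} also imply that $g$ has negative Ricci curvature everywhere.

\emph{Case 2: $\gamma$ meets $B_T$ but does not lie in $B_{T+1}$.} On vectors tangent to a level set of $r$, the Hessian of $r^2/2$ with respect to $g$ equals $\nabla^2(r^2/2)+ru'h$, which is positive. So $r\circ\gamma$ has no interior local maximum. Consequently $\gamma^{-1}(B_T)$ is an interval $[a,b]$, and after reversing $\gamma$ if necessary we may assume that $\gamma(L)\notin B_{T+1}$. We have $b-a<3T$ by Case 1. Since $|dr|_g\leq1$, we also have $L>b+1$, and $T\leq r\circ\gamma\leq T+1$ on $[b,b+1]$. Thus, by \eqref{eq:K}, $R^g\leq\kappa\Id$ along $\gamma$, where $\kappa\coloneqq C\epsilon^2$ on $[a,b]$, $\kappa\coloneqq-c\epsilon$ on $(b,b+1]$, and $\kappa\coloneqq0$ elsewhere.

Let $y$ solve $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$. By Lemma \ref{lem:jacobi}(i) it suffices to show that $y>0$ on $(0,L]$ and $y(L)\geq L$. Set $z\coloneqq t-y$, which vanishes on $[0,a]$. On $[a,b]$, as long as $y\geq0$, we have $0\leq z''\leq C\epsilon^2t$. Hence
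$$
z(t)\leq\eta t\quad\text{and}\quad z'(t)\leq\eta t,\qquad\text{where}\quad\eta\coloneqq9C\epsilon^2T^2.
$$
So $y$ stays positive on $(0,b]$. On $[b,b+1]$, as long as $y\geq0$, the function $z$ is concave, which gives $z\leq2\eta b$ and $y\geq t/2$. Thus $y$ stays positive here as well, and $z''\leq-c\epsilon b/2$. Since $\eta=\tilde O(\epsilon^2)$,
$$
z'(b+1)\leq\Big(\eta-\frac{c\epsilon}{2}\Big)b\leq0,\qquad\quad
z(b+1)\leq\Big(2\eta-\frac{c\epsilon}{4}\Big)b\leq0.
$$
Finally $z$ is affine on $[b+1,L]$. So $y\geq t$ there, which completes the proof.
\end{proof}

It remains to measure the unit ball in the metric \eqref{eq:g}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\psi=\phi$ on $B^n$, and $|dr|_h=1$. So, relative to the Euclidean measures, the volume of $B^n_g$ and the area of its boundary have densities $e^{nu}\sqrt{\det h}$ and $e^{(n-1)u}\sqrt{\det h}$ respectively. By Lemma \ref{lem:flat}, $\sqrt{\det h}=1-\epsilon^4|\hat x|^4+O(\epsilon^5)$ on $B^n$. The mean of $|\hat x|^4$ over $S^{n-1}$ is $\mu\coloneqq\frac{m(m+2)}{n(n+2)}$, and its mean over $B^n$ is $\frac{n\mu}{n+4}$. Let $\ol\phi$ be the mean of $\phi$ over $B^n$. Then
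\begin{align*}
\ln\frac{|\partial B^n_g|}{|\partial B^n_\delta|}&=\epsilon^4\Big(\frac{n-1}{n-2}\,\phi(1)-\mu\Big)+O(\epsilon^5),\\
\ln\frac{|B^n_g|}{|B^n_\delta|}&=\epsilon^4\Big(\frac{n}{n-2}\,\ol\phi-\frac{n\mu}{n+4}\Big)+O(\epsilon^5).
\end{align*}
Since $r\phi'$ is increasing, integration by parts gives $n(\phi(1)-\ol\phi)=n\int_0^1r^n\phi'\,dr\leq\phi'(1)$. Thus, by \eqref{eq:five},
$$
\ln\frac{\I(B^n_g)}{\I(B^n_\delta)}\leq\epsilon^4\left(\frac{432}{95}\cdot\frac{n-1}{n-2}-\frac{5m(m+2)}{(n+2)(n+4)}\right)+O(\epsilon^5).
$$
For $m=n$ the coefficient of $\epsilon^4$ is negative when $43n^2-2246n+1728>0$, which holds for $n\geq52$. For $m=n-1$ it is negative when $43n^2-3067n-4406>0$, which holds for $n\geq73$. Together with Theorem \ref{thm:candle}, this gives the result for all small $\epsilon$.
\end{proof}

For the next proof, recall that the entropy and Fisher information of a positive probability density $f$ on a Riemannian manifold are
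$$
H(f)\coloneqq-\int f\ln f,\qquad\quad F(f)\coloneqq\int\frac{|df|^2}{f}.
$$
Both are additive for product densities on Riemannian products. The sharp logarithmic Sobolev inequality in Euclidean $m$-space reads $Fe^{2H/m}\geq2\pi em$. We will show that it fails for \eqref{eq:g}, and then pass to high powers. This way of relating the Sobolev and logarithmic Sobolev inequalities is well known; see \cite{BP} and \cite[Sec.~6.2]{BGL}.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\E$ denote the expectation with respect to the Gaussian density $G\coloneqq(m/2\pi)^{m/2}e^{-mr^2/2}$ on $\R^m$. As $m\to\infty$, $r\to1$ in probability, while $\E[e^{r^2}]=(1-2/m)^{-m/2}$ stays bounded. The function $\psi$ does not depend on $m$, and satisfies $\psi+\psi'\leq Ce^{2r}$ and $\psi'(1)=\phi'(1)$. Hence
$$
D\coloneqq\E\Big[\frac{m-1}{m-2}\,r\psi'-5r^4\Big]\longrightarrow\phi'(1)-5.
$$
By \eqref{eq:five} we may fix an even $m\geq4$ with $D<0$. Let $g$ be the metric \eqref{eq:g} on $\R^m$, and write its volume element as $e^Vdx$, where $V\coloneqq mu+\ln\sqrt{\det h}$. Then
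$$
V=\epsilon^4\Big(\frac{m}{m-2}\,\psi-r^4\Big)+O\big(\epsilon^5(1+r)^{10}\big),
$$
and the first derivatives of the remainder obey the same bound. For $r\leq1/\sqrt\epsilon$ this follows from Lemma \ref{lem:flat} and Taylor's theorem. For larger $r$ it holds since $\ln\det h$ is bounded in $\C^1$, and $\epsilon r^2\geq1$.

Set $f\coloneqq e^{-V}G$, which is a probability density on $(\R^m,g)$. In the following expansions the errors in the integrands are $O(\epsilon^5e^{Cr})$, and so have expectation $O(\epsilon^5)$. First,
$$
H(f)=\frac m2\ln\frac{2\pi e}{m}+\epsilon^4\,\E\Big[\frac{m}{m-2}\,\psi-r^4\Big]+O(\epsilon^5).
$$
Next, since $\partial_r$ is the gradient of $r$ with respect to $h$, and $\E[r^2]=1$,
\begin{align*}
F(f)&=\E\Big[e^{-2u}\big(m^2r^2+2mr\,\partial_rV+|dV|_h^2\big)\Big]\\
&=m^2+2m\epsilon^4\,\E\Big[\frac{m}{m-2}\big(r\psi'-r^2\psi\big)-4r^4\Big]+O(\epsilon^5).
\end{align*}
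Integration by parts gives $m\E[r^2\psi]=\E[m\psi+r\psi']$. Thus
$$
\frac m2\ln F(f)+H(f)=\frac m2\ln(2\pi em)+D\epsilon^4+O(\epsilon^5).
$$
So we may fix $\epsilon$ such that Theorem \ref{thm:candle} holds, and $F(f)e^{2H(f)/m}=2\pi em\lambda$ with $\lambda<1$.

Now write $n=jm+l$ with $0\leq l<m$, and let $M$ be the Riemannian product of $j$ copies of $(\R^m,g)$ and the Euclidean space $\R^l$. Its exponential maps are products of those of the factors. So $M$ is complete and $\Candle(0)$. Let $f_n$ be the product of $j$ copies of $f$ and the standard Gaussian density on $\R^l$. By additivity, as $n\to\infty$,
$$
F(f_n)\,e^{2H(f_n)/n}=\big(\lambda+o(1)\big)2\pi en.
$$
Let $\iota$ be the infimum of $\I(\Omega)^{1/n}$ over smooth compact domains in $M$. By the Federer-Fleming theorem \cite{chavel}, $\iota\|w\|_{n/(n-1)}\leq\|dw\|_1$ for smooth compactly supported functions $w$. Since $M$ is complete, this extends to $f_n$ by a cutoff argument. Jensen's inequality gives $\|f_n\|_{n/(n-1)}\geq e^{-H(f_n)/n}$, and the Cauchy-Schwarz inequality gives $\|df_n\|_1^2\leq F(f_n)$. Therefore
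$$
\iota^2\leq\big(\lambda+o(1)\big)2\pi en.
$$
But $\I(B^n_\delta)^{2/n}=n^2|B^n_\delta|^{2/n}=(1+o(1))2\pi en$ by Stirling's formula. This proves the theorem for all large $n$, with any $0<c<-\frac12\ln\lambda$. After decreasing $c$, Theorem \ref{thm:main} covers the finitely many remaining $n\geq72$.
\end{proof}

Finally we consider $\LCD(0)$ metrics. Following \cite{GS}, we bound the volume by the boundary values of the Jacobian, and then discard that factor. The perimeter estimate in \cite{GS} relies on Rauch's theorem, which is not available here. In its place we choose the center of the normal coordinates so that Fuglede's estimate for nearly spherical domains \cite{fuglede} holds with room to spare.

\begin{proof}[Proof of Theorem \ref{thm:LCD}]
Let $\eta$ denote positive quantities which tend to $0$ with $|g-\delta|_{\C^2(B^n)}$. Extend $g$ to a smooth metric on $\R^n$ with $|g-\delta|_{\C^2}\leq\eta$; no curvature condition is needed outside $B^n$. For $|p|\leq1/2$, the normal coordinate map $E_p(x)\coloneqq\exp_p(g_p^{-1/2}x)$, $|x|\leq3$, is within $\eta$ of $x\mapsto p+x$ in the $\C^1$-norm. So $E_p^{-1}(B^n)$ is star-shaped about $o$. Its radial function $f_p\colon S^{n-1}\to\R$ depends continuously on $p$, and is within $\eta$ of the radial function of $B^n-p$ in the $\C^1$-norm. Set
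$$
X(p)\coloneqq\int_{S^{n-1}}f_p(\xi)^n\,\xi\,d\xi.
$$
If $g=\delta$, then $f_p(\xi)<f_p(-\xi)$ whenever $\xi\cdot p>0$, and so $X(p)\cdot p<0$ for $p\neq o$. On any given small sphere about $o$, this inequality persists when $g$ is close to $\delta$. Hence, by Brouwer's theorem, there is a point $p$ with $|p|\leq\eta$ and $X(p)=0$. Set $f\coloneqq f_p$, so that $|f-1|_{\C^1}\leq\eta$.

Let $\Theta(\xi)$ be the Jacobian of $E_p$ at $f(\xi)\xi$. The radial geodesics from $p$ to $\partial B^n$ lie in $B^n$. So the Jacobian is nondecreasing along them. Thus $\Theta\geq1$, and
$$
n|B^n_g|\leq\int_{S^{n-1}}\Theta\,Q,\qquad\text{where}\quad Q\coloneqq f^n.
$$
Extend $f$ to be constant on rays, and let $\nabla$ be the gradient on $S^{n-1}$. By the Gauss lemma, the area element of the boundary is $\Theta f^{n-1}(1+|df|^2_{E_p^*g})^{1/2}d\xi$, with $df$ evaluated at $f(\xi)\xi$. Since $E_p^*g$ is uniformly close to $\delta$,
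$$
|\partial B^n_g|\geq\int_{S^{n-1}}\Theta\,P,\qquad\text{where}\quad P\coloneqq f^{n-1}\sqrt{1+\tfrac34|\nabla\ln f|^2}.
$$
Denote means over $S^{n-1}$ by a bar, and set $s\coloneqq\ol\Theta-1\geq0$. Both $P$ and $Q$ are within $\eta$ of $1$, and $\Theta-1\geq0$. So
$$
\ol{\Theta P}\geq\big(1+(1-\eta)s\big)\ol P,\qquad\quad
\ol{\Theta Q}\leq\big(1+(1+\eta)s\big)\ol Q.
$$
For small $\eta$, Bernoulli's inequality gives $(1+(1-\eta)s)^{n/(n-1)}\geq1+(1+\eta)s$. Consequently
$$
\frac{\I(B^n_g)}{\I(B^n_\delta)}\geq\frac{(\ol{\Theta P})^n}{(\ol{\Theta Q})^{n-1}}\geq\frac{(\ol P)^n}{(\ol Q)^{n-1}}.
$$
The last quotient does not change when $f$ is multiplied by a constant. So we may assume that $Q=1+w$, where $\ol w=0$ and $|w|_{\C^1}\leq\eta$. By Taylor's theorem,
$$
P\geq1+\frac{n-1}{n}\,w-\frac{n-1}{2n^2}\,w^2+\frac{3}{8n^2}|\nabla w|^2-\eta\big(w^2+|\nabla w|^2\big).
$$
Since $X(p)=0$, $w$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. Hence $\ol{|\nabla w|^2}\geq2n\,\ol{w^2}$, and we conclude that
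$$
\ol P\geq1+\Big(\frac{3}{8n^2}-\frac{1}{4n^2}-2\eta\Big)\ol{|\nabla w|^2}\geq1
$$
for small $\eta$. So $\I(B^n_g)\geq\I(B^n_\delta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADNR} M. Agnoletto, M. F. Da Silva, S. Nardulli, and R. Resende, \emph{The generalized Cartan-Hadamard conjecture}, arXiv:2610.37817 (2026).

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BP} W. Beckner and M. Pearson, \emph{On sharp Sobolev embedding and the logarithmic Sobolev inequality}, Bull. London Math. Soc. \textbf{30} (1998), 80--84.

\bibitem{besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{chavel} I. Chavel, \emph{Isoperimetric inequalities}, Cambridge University Press, 2001.

\bibitem{CGW} S. Chen, M. Ghomi, and P. Wang, \emph{The isoperimetric inequality and CMC hypersurfaces in Cartan-Hadamard manifolds}, arXiv:2609.20517 (2026).

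\bibitem{croke} C. B. Croke, \emph{A sharp four-dimensional isoperimetric inequality}, Comment. Math. Helv. \textbf{59} (1984), 187--192.

\bibitem{EH} J.-H. Eschenburg and E. Heintze, \emph{Comparison theory for Riccati equations}, Manuscripta Math. \textbf{68} (1990), 209--214.

\bibitem{fuglede} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

\bibitem{gasqui} J. Gasqui, \emph{Sur la r\'esolubilit\'e locale des \'equations d'Einstein}, Compositio Math. \textbf{47} (1982), 43--69.

\bibitem{GS} M. Ghomi and J. I. Stavroulakis, \emph{A local isoperimetric inequality for balls with nonpositive curvature}, arXiv:2505.11971 (2025).

\bibitem{gray} A. Gray, \emph{The volume of a small geodesic ball of a Riemannian manifold}, Michigan Math. J. \textbf{20} (1973), 329--344.

\bibitem{gunther} P. G\"unther, \emph{Einige S\"atze \"uber das Volumenelement eines Riemannschen Raumes}, Publ. Math. Debrecen \textbf{7} (1960), 78--93.

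\bibitem{kleiner} B. Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. \textbf{108} (1992), 37--47.

\bibitem{KK15} B. R. Kloeckner and G. Kuperberg, \emph{A refinement of G\"unther's candle inequality}, Asian J. Math. \textbf{19} (2015), 121--134.

\bibitem{KK19} B. R. Kloeckner and G. Kuperberg, \emph{The Cartan-Hadamard conjecture and the Little Prince}, Rev. Mat. Iberoam. \textbf{35} (2019), 1195--1258.

\bibitem{openai} OpenAI, \emph{Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{weil} A. Weil, \emph{Sur les surfaces \`a courbure n\'egative}, C. R. Acad. Sci. Paris \textbf{182} (1926), 1069--1071.

\bibitem{yau} S.-T. Yau, \emph{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 487--507.

\end{thebibliography}

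\end{document}
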